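\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}
\newcommand\G{\mathcal G}
\newcommand\step[2]{\medskip\noindent\emph{Step #1. #2}}

\begin{document}
\title[]{On order isomorphisms of sets of partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all order isomorphisms between the sets of partial isometries
of two von Neumann algebras without abelian summand and, more generally, of
two corners $fMe$ without rank-one summand. Each of them is, in a unique
way, a real-linear triple isomorphism followed by a M\"obius
transformation. Neither continuity nor the preservation of orthogonality is
assumed, and the condition on the summands is necessary. The M\"obius
factor is trivial exactly when orthogonality is preserved.
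\end{abstract}
\maketitle

The symmetries of the quantum logic of projections on a Hilbert space $H$
with $\dim H\ge3$ come from unitary and antiunitary operators. Moln\'ar
\cite{Mol} found a counterpart of this fact for the larger set $PI(H)$ of
partial isometries. A bijection of $PI(H)$ which preserves order and
orthogonality in both directions, and is continuous at one nonzero point,
has the form $v\mapsto UvV$ or $v\mapsto Uv^*V$ with $U,V$ both unitary or
both antiunitary. He asked whether continuity is needed. It has since been
removed (see the account in \cite{JJ} and reference [8] there). Friedman
and Peralta \cite{FP}, keeping a continuity assumption, extended the
theorem to atomic JBW$^*$-triples without rank-one factors, which includes
the case $\dim H=2$. They asked whether orthogonality is preserved
automatically. Outside the atomic case, Hamhalter \cite{Ham} described the
maps preserving orthogonality and orthogonal suprema by families of local
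Jordan homomorphisms. Recently Jia and Ji \cite{JJ} determined the
bijections of $PI(\mathbb C^n)$, $3\le n<\infty$, which preserve the order
alone, and found maps that are not on Moln\'ar's list.

Here we solve the problem for the order alone on every Hilbert space of
dimension at least $2$, in every von Neumann algebra without abelian
summand, and for the corresponding rectangular operators. As a consequence,
Moln\'ar's theorem holds in the same generality without continuity. We view
a partial isometry through its graph, which is neutral for an indefinite
form. In finite dimension these graphs form a classical polar space (see
\cite{Tits}). In general there are no minimal partial isometries, so the
theory of polar spaces and the rank-one arguments of \cite{Mol,JJ} do not
apply. We follow Mori \cite{Mor1,Mor2} in using locally measurable
operators as coordinates, and Hua \cite{Hua} in recovering products from
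sums and inverses.

Let us fix the notation. A \emph{corner} is a space $E=fMe$, where $e,f$
are projections in a von Neumann algebra $M$. Examples are $M$ itself and
the space of bounded operators between two Hilbert spaces. We say that $E$
has a \emph{rank-one summand} if there is a central projection $z$ such
that $zE\ne0$ and $ze$ or $zf$ is abelian. For $E=M$ this means that $M$
has a nonzero abelian summand. The set $PI(E)$ of partial isometries in $E$
is ordered by extension: $v\le w$ if $v=wv^*v$, or equivalently $v=vw^*v$.
The interval $[0,w]$ consists of the operators $wp$, where $p\le w^*w$ is a
projection in $M$. We call $v,w$ orthogonal if $v^*w=vw^*=0$, or
equivalently if $v+w\in PI(E)$ and $v\le v+w$. An \emph{order isomorphism}
is a bijection preserving the order in both directions. A \emph{triple
isomorphism} between corners is a surjective real-linear isometry $T$ with
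$T(xy^*x)=T(x)T(y)^*T(x)$. It preserves partial isometries, their order
and their orthogonality in both directions.

We write $LS(M)$ for the $*$-algebra of locally measurable operators
affiliated with $M$ (see \cite{Yea} and \cite[Section 2.2]{Mor2}). It
equals $M$ if $M$ is a factor of type I or III, and it consists of all
affiliated operators if $M$ is finite. It is closed under polar
decomposition and positive square roots, every $x\ge1$ in it has an inverse
in $M$, and $eLS(M)e=LS(eMe)$. The left and right support projections of
$x$ are denoted by $l(x)$ and $r(x)$. We have $xy=0$ if and only if
$r(x)l(y)=0$; hence $l(xy)=l(x\,l(y))$ and $r(xy)=r(r(x)y)$. We put
$\im x=(x-x^*)/2i$. A \emph{real $*$-isomorphism} is a real-linear
multiplicative bijection preserving adjoints. Such a map between von
Neumann algebras extends to their algebras of locally measurable operators.
Besides elementary facts, we use two results.
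\begin{itemize}
\item[(M)] (Mori \cite[Lemma 2.2]{Mor1}.) A positive $c\in M$ is invertible
in $LS(M)$ if and only if for every nonzero positive $b\in M$ there is a
nonzero positive $x\in M$ with $x\le b$ and $x\le c$.
\item[(K)] (Kadison \cite{Kad}.) A Jordan $*$-isomorphism between von
Neumann algebras is the direct sum of a $*$-isomorphism and a
$*$-antiisomorphism.
\end{itemize}

Let $x\in eLS(M)e$ and $y\in fLS(M)e$ satisfy $x^*x=y^*y$. By polar
decomposition there is a unique $w\in PI(E)$ with $w^*w=l(x)$ and $wx=y$.
We say that $w$ is \emph{determined} by $(x,y)$. Put
\[
D(E)=\{a\in E:\ \|a\|\le1,\ 1-a^*a\text{ is invertible in }LS(M)\}.
\]
For $a\in D(E)$ the operator $1-aa^*$ is invertible as well, and
$d=(1-a^*a)^{-1/2}$, $d_*=(1-aa^*)^{-1/2}$ satisfy $ad=d_*a$. For
$v\in PI(E)$ let $\mu_a(v)$ be the partial isometry determined by the pair
\begin{equation}\label{E:mu}
\bigl(d(v^*v+a^*v),\ d_*(av^*v+v)\bigr);
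\end{equation}
Step 1 below shows that this makes sense. If $E=M$, $\|a\|<1$ and $v$ is
unitary, then $\mu_a(v)=d_*(a+v)(1+a^*v)^{-1}d^{-1}$ is the usual M\"obius
transform of $v$ (see \cite{Har}).

Our main result says that these maps and the triple isomorphisms account
for all order isomorphisms.

\begin{theorem}\label{T:1}
Let $E=fMe$ and $E'=f'Ne'$ be corners of von Neumann algebras $M$ and $N$,
and suppose that $E$ has no rank-one summand. A map
$\phi:PI(E)\to PI(E')$ is an order isomorphism if and only if there exist a
triple isomorphism $T:E\to E'$ and an element $a\in D(E')$ such that
\begin{equation}\label{E:main}
\phi(v)=\mu_a(T(v))\qquad(v\in PI(E)).
\end{equation}
\end{theorem}

\begin{proof}
Objects attached to $E'$ will carry a prime.

\step{1}{Graphs.}
Let $R=eLS(M)e$, an algebra with unit $e$. On the right $R$-module
$X=R\oplus fLS(M)e$ consider the nondegenerate $R$-valued hermitian form
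\[
[(x_1,y_1),(x_2,y_2)]=x_1^*x_2-y_1^*y_2 .
\]
Write $S^\circ$ for the annihilator of $S\subset X$, and call $\xi$
\emph{neutral} if $[\xi,\xi]=0$. For $v\in PI(E)$ put $\xi_v=(v^*v,v)$ and
$\Gamma(v)=\xi_vR$. Then $v\le w$ if and only if
$\Gamma(v)\subset\Gamma(w)$.

If $\xi=(x,y)$ is neutral and determines $v$, then
$\xi^{\circ\circ}=\Gamma(v)$. Indeed, $\xi=\xi_vx$ and $l(x)=v^*v$, so
$\xi^\circ=\xi_v^\circ$ and $\Gamma(v)\subset\xi^{\circ\circ}$. Moreover,
$\xi_v^\circ$ contains $(e-v^*v,0)$ and all pairs $(v^*y_1,y_1)$. An element
$(x_2,y_2)$ annihilating these satisfies $x_2=v^*vx_2$ and $y_2=vx_2$, so
it lies in $\Gamma(v)$.

Thus the modules $\Gamma(v)$ are exactly the double annihilators of neutral
elements. Every bijection $g:X\to X'$ which preserves the relation
$[\xi,\eta]=0$ in both directions therefore induces an order isomorphism
$\hat g$, given by $\Gamma(\hat g(v))=g(\Gamma(v))$. Using $ad=d_*a$ one
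checks that
\[
g_a(x,y)=\bigl(d(x+a^*y),\ d_*(ax+y)\bigr)
\]
preserves the form and has inverse $g_{-a}$. The pair \eqref{E:mu} is
$g_a\xi_v$. So $\mu_a=\hat g_a$ is an order automorphism with inverse
$\mu_{-a}$, which proves the ``if'' part.

Call an additive bijection $g:X\to X'$ \emph{semiunitary} if
$[g\xi,g\eta]=\sigma([\xi,\eta])$ for some real $*$-isomorphism
$\sigma:R\to R'$. We show that $\hat g$ then has the form \eqref{E:main}.
By nondegeneracy, $g(\xi x)=g(\xi)\sigma(x)$. Let $(\alpha,\gamma)=g(e,0)$
and $(\alpha_1,\gamma_1)=g^{-1}(e',0)$. Evaluating the form gives
\[
\alpha^*\alpha=e'+\gamma^*\gamma,\qquad
\alpha_1^*\alpha_1=e+\gamma_1^*\gamma_1,\qquad \sigma(\alpha_1)=\alpha^*.
\]
Hence $\alpha^*\alpha\ge e'$ and $\alpha\alpha^*\ge e'$, so $\alpha$ is
invertible in $R'$. The element $a=\gamma\alpha^{-1}$ satisfies
$e'-a^*a=(\alpha\alpha^*)^{-1}$. Therefore $a\in D(E')$ and
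\begin{equation}\label{E:graph}
g(R\oplus0)=\{(x,ax):x\in R'\}=g_a(R'\oplus0).
\end{equation}
So $g_{-a}g$ maps $R\oplus0$ onto $R'\oplus0$, and the annihilator of the
former onto that of the latter. It follows that
$g_{-a}g(x,y)=(u\sigma(x),W(y))$, where $u\in R'$ is unitary and $W$ is an
additive bijection with $W(y_1)^*W(y_2)=\sigma(y_1^*y_2)$ and
$W(yx)=W(y)\sigma(x)$. As $\sigma$ is a unital order isomorphism,
$T(y)=W(y)u^*$ is a real-linear isometry of $E$ onto $E'$, and
\begin{equation}\label{E:ternary}
T(y_1y_2^*y_3)=T(y_1)T(y_2)^*T(y_3).
\end{equation}
Since $g_{-a}g\xi_v=\xi_{T(v)}u$, we get $\hat g=\mu_a\circ T$.

\step{2}{Reduction.}
From now on $\phi$ is an order isomorphism. We use two kinds of triple
isomorphisms $S$ from a corner $fMe$ onto another corner: the \emph{partial
adjoints} $x\mapsto(1-z)x+zx^*$, where $z$ is a central projection, and the
maps $x\mapsto xu^*$, where $u\in M$ and $u^*u=e$. Both preserve the sets
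$D(\cdot)$ and satisfy
\begin{equation}\label{E:inter}
S\circ\mu_a=\mu_{S(a)}\circ S .
\end{equation}
Indeed, if $(x,y)$ is the pair \eqref{E:mu} for $\mu_a(v)$, then the pairs
for $\mu_{a^*}(v^*)$ and $\mu_{au^*}(vu^*)$ are $(yv^*,xv^*)$ and
$(uxu^*,yu^*)$. So we are free to apply such maps to $E$ and to $E'$.

By Zorn's lemma every partial isometry lies below a maximal one. Let
$v\in PI(E)$ be any maximal element. Then $(f-vv^*)M(e-v^*v)=0$, so there is
a central projection $z$ with $(1-z)v^*v=(1-z)e$ and $zvv^*=zf$. Because
$E$ has no rank-one summand, it follows that $v^*vMv^*v$ has no abelian
summand. After a partial adjoint we have $v^*v=e$. Now multiply by $v^*$ on
the right and replace $M$ by $fMf$. Treat the maximal element $\phi(v)$ in
the same way. We may thus assume that
\[
E=Me,\qquad E'=Ne',\qquad\phi(e)=e',
\]
and that $eMe$ has no abelian summand. The restriction $\theta$ of $\phi$
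to $[0,e]$ is an isomorphism between the projection lattices of $eMe$ and
$e'Ne'$. A projection is central precisely when it has a unique complement,
and abelian precisely when the lattice below it is distributive. Hence
$e'Ne'$ has no abelian summand either, and the situation is symmetric.

By the type decomposition and halving, there are projections with
\begin{equation}\label{E:three}
e=p_1+p_2+p_3,\qquad p_j\precsim e-p_j .
\end{equation}
We record a consequence, valid in $R$ and in $R'$.
\begin{itemize}
\item[(Z)] If $xp$ commutes with all projections for every projection $p$,
then $x=0$.
\end{itemize}
In fact, an element commuting with all projections has central right
support, and a central projection below $p_j$ is zero. So $xp_j=0$ for each
$j$.

\step{3}{Opposite partial isometries.}
Call $v,w\in PI(E)$ \emph{compatible} if they have a common upper bound.
This holds if and only if $[\xi_v,\xi_w]=0$ (for rank one see
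\cite[Lemma 2.1]{JJ}). Necessity is clear. Conversely, the equation says
that $\langle v\eta_1,w\eta_2\rangle=\langle\eta_1,\eta_2\rangle$ for
vectors $\eta_1,\eta_2$ in the initial spaces of $v,w$. So
$\eta_1+\eta_2\mapsto v\eta_1+w\eta_2$ defines a partial isometry on the
closed sum of these spaces. It commutes with the commutant of $M$ and is
the required upper bound.

Let $p=v^*v$, $q=w^*w$ and $c=[\xi_v,\xi_w]\in pMq$. For projections
$p_0\le p$ and $q_0\le q$, the elements $vp_0$ and $wq_0$ are compatible if
and only if $p_0cq_0=0$. Hence there is a largest element $\pi_w(v)$ below
$w$ which is compatible with $v$. We have
$\Gamma(\pi_w(v))=\Gamma(w)\cap\Gamma(v)^\circ$ and
\[
\pi_w(vp_0)=w(q-r(p_0c)),\qquad\pi_v(wq_0)=v(p-l(cq_0)).
\]
Call $v,w$ \emph{opposite} if $\pi_w:[0,v]\to[0,w]$ and
$\pi_v:[0,w]\to[0,v]$ are bijections. These notions depend on the order
only, so $\phi$ preserves them. We claim that
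\begin{equation}\label{E:opp}
v,w\text{ are opposite}\iff cy=p\text{ and }yc=q\text{ for some }y\in qRp.
\end{equation}
This is a variant of the lattice characterization of LS-orthogonality in
\cite{Mor2}.

If $y$ exists, then $q_0\mapsto l(cq_0)$ has the inverse
$p_0\mapsto l(yp_0)$, and likewise for right supports. Suppose that $v,w$
are opposite. Injectivity gives $r(c)=q$ and $l(c)=p$, and the map
$q_0\mapsto l(|c|q_0)$ is injective. Let $b\in qMq$ be positive and nonzero.
Choose a nonzero projection $s$ dominated by a multiple of $b$. Then
$t=q-l(|c|(q-s))$ is nonzero and $t|c|=t|c|s$. So the nonzero positive
element $|c|t|c|$ is dominated by $\|c\|^2s$ and by $\|c\|\,|c|$. A small
multiple of it lies below both $b$ and $|c|$. By (M), $|c|$ is invertible
in $qRq$, and polar decomposition yields $y$.

\step{4}{Coordinates.}
Put $K=(1-e)LS(M)e$. For $(x,y)\in X$ we use from now on the coordinates
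$(s,t,k)=(x-ey,\frac12(x+ey),(1-e)y)\in R\oplus R\oplus K$. The form becomes
\[
s_1^*t_2+t_1^*s_2-k_1^*k_2 .
\]
We have $\xi_p=(0,p,0)$ for projections $p\le e$, and
$\Gamma(-e)=(e,0,0)R$. Let $\G=R_{sa}\times K$ be the group with product
\[
(h_1,k_1)(h_2,k_2)=(h_1+h_2+\im(k_1^*k_2),\ k_1+k_2).
\]
The inverse of $(h,k)$ is $(-h,-k)$, and the subgroup $Z=R_{sa}\times\{0\}$
is central. For $n=(h,k)\in\G$ put $\supp n=r(h)\vee r(k)$ and
\begin{gather*}
\zeta_n=(e,\ ih+\tfrac12k^*k,\ k),\\
\tau_n(s,t,k_1)=\bigl(s,\ t+(ih+\tfrac12k^*k)s+k^*k_1,\ k_1+ks\bigr).
\end{gather*}
Direct calculation shows that $\tau_n$ is an $R$-linear bijection which
preserves the form, fixes $\Gamma(e)$, and satisfies
$\tau_n\zeta_m=\zeta_{nm}$. Let $w_n=\hat\tau_n(-e)$, so that
$\Gamma(w_n)=\zeta_nR$.

The $w_n$ are distinct. They are opposite to $e$ because $-e$ is.
Conversely, let $w$ be opposite to $e$. The first coordinate of $\xi_w$ is
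$[\xi_e,\xi_w]$, so by \eqref{E:opp} the module $\Gamma(w)$ has a generator
$\xi_wy=(e,t,k)$. Neutrality means $t+t^*=k^*k$, so this generator is some
$\zeta_n$. Consequently there is a bijection $F:\G\to\G'$ with
$\phi(w_n)=w_{F(n)}$.

For a projection $p\le e$ we have
\begin{equation}\label{E:pi}
\Gamma(\pi_{w_n}(p))=\zeta_n(e-p)R .
\end{equation}
Thus $\pi_{w_n}(p)=\pi_{w_m}(p)$ if and only if
$\zeta_n(e-p)=\zeta_m(e-p)$. Applying $\tau_n^{-1}$, we see that this means
$\supp(n^{-1}m)\le p$. Therefore
\begin{equation}\label{E:supp}
\supp\bigl(F(n)^{-1}F(m)\bigr)=\theta\bigl(\supp(n^{-1}m)\bigr)
\qquad(n,m\in\G).
\end{equation}
Composing $\phi$ with a suitable $\hat\tau_n$, $n\in\G'$, we arrange that
$\phi(-e)=-e'$, that is, $F(0,0)=(0,0)$. This normalization, and a second
one in Step 7, will be undone in Step 9.

\step{5}{Generators.}
Call a projection $p\le e$ \emph{small} if each of the additive groups
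$R_{sa}$ and $K$ is generated by its elements $x$ with $r(x)\wedge p=0$. In
this case the elements $m$ with $(\supp m)\wedge p=0$ generate $\G$, and the
projections $q\le e$ with $q\wedge p=0$ have supremum $e$. Subprojections
of small projections are small.

First we show that $p$ is small if $p\precsim q:=e-p$. For $y\in qRp$ we
have $(q+y)(p-y)=0$. So $p_0=r(q+y)\wedge p$ satisfies $p_0=p_0(p-y)=0$.
The subgroup of $R_{sa}$ in question therefore contains all elements
\[
(q+y)^*b(q+y)=b+(by+y^*b)+y^*by\qquad(b\in qR_{sa}q,\ y\in qRp).
\]
Taking $y=0$, we get $qR_{sa}q$. Taking $b=q$ and $\pm y$, we get all
$y+y^*$. Hence we get all $y^*by$. Fix $y_0\in qMp$ with $y_0^*y_0=p$. The
elements $y_0^*by_0$ exhaust $pR_{sa}p$, so the subgroup is $R_{sa}$. The
subgroup of $K$ contains all $k(q+y)$, hence all $kq$ and $ky$, hence also
$kp=(ky_0^*)y_0$. So it is $K$.

Next we show that $R_{sa}$ and $K$ are generated by elements with small
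right support. For $K$ and for the diagonal blocks $p_jR_{sa}p_j$ this
follows from \eqref{E:three}. If $b\in R$ is invertible, the additive
automorphisms $h\mapsto b^*hb$ and $k\mapsto kb$ transform right supports by
the lattice automorphism $p\mapsto r(pb)$. This automorphism therefore
preserves smallness. For $y\in p_iRp_j$ with $i\ne j$, the elements $e\pm y$
are invertible, so both terms on the right of
\[
2(y+y^*)=(e+y)^*p_i(e+y)-(e-y)^*p_i(e-y)
\]
have small support. This takes care of the off-diagonal blocks.

\step{6}{Additivity on $Z$.}
Let $n\in\G$, and let $\omega\in Z$ have small support $p$. Take a
projection $q\le e$ with $p\wedge q=0$ and $m\in\G$ with $\supp m\le q$.
Write
\begin{align*}
F(n)^{-1}F(n\omega)&=(h_1,k_1),& F(nm)^{-1}F(nm\omega)&=(h_3,k_3),\\
F(n)^{-1}F(nm)&=(h_2,k_2),& F(n\omega)^{-1}F(n\omega m)&=(h_4,k_4).
\end{align*}
By \eqref{E:supp}, the supports in the first row lie below $\theta(p)$ and
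those in the second row below $\theta(q)$. Also
$\theta(p)\wedge\theta(q)=0$. Since $\omega m=m\omega$,
\[
(h_1,k_1)(h_4,k_4)=(h_2,k_2)(h_3,k_3).
\]
So $k_1-k_3=k_2-k_4$, and both sides vanish by comparison of right
supports. With $x=k_1^*k_2\in\theta(p)R'\theta(q)$, the first components
give
\[
h_1-h_3-ix=h_2-h_4-ix^* .
\]
Both sides vanish by comparison of left supports. Then $h_1-h_3=ix$ has
right support below $\theta(p)\wedge\theta(q)$. We conclude that
\[
(h_1,k_1)=(h_3,k_3),\qquad k_1^*k_2=0 .
\]
By \eqref{E:supp} we can choose $m$ so that $(h_2,k_2)=(0,k_1\theta(q))$,
which gives $k_1\theta(q)=0$. These projections $\theta(q)$ have supremum
$e'$, so $k_1=0$. The first equality says that
$n\mapsto F(n)^{-1}F(n\omega)$ is invariant under right translation by a
set of generators of $\G$, so it is constant. Thus $F(\omega)\in Z'$ and
$F(n\omega)=F(n)F(\omega)$ for all $n$.

The elements $\omega$ with these two properties form a subgroup of $Z$,
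which is all of $Z$ by Step 5. The same applies to $F^{-1}$. Hence
\[
F(h,k)=(F_0(h)+C(k),\ G(k)),
\]
where $F_0:R_{sa}\to R'_{sa}$ is an additive bijection, $G:K\to K'$ is a
bijection, $C:K\to R'_{sa}$ is a map, and $G(0)=0$, $C(0)=0$.

\step{7}{The form of $F_0$.}
In terms of graphs, $\phi$ sends $(e,ih,0)R$ to $(e',iF_0(h),0)R'$. The
interchange of the coordinates $s$ and $t$ preserves the form and
interchanges $\Gamma(e)$ and $\Gamma(-e)$. So Step 6 also gives an additive
map $F_1$ such that $\phi$ sends $(ih,e,0)R$ to $(iF_1(h),e',0)R'$. If
$h\in R_{sa}$ is invertible, then $(e,ih,0)R=(-ih^{-1},e,0)R$. It follows
that $F_0(h)$ is invertible and
\begin{equation}\label{E:inv}
F_0(h)^{-1}=F_1(h^{-1}).
\end{equation}
Let $b=|F_0(e)|^{-1/2}$. Compose $\phi$ with the automorphism induced by the
form-preserving map $(s,t,k)\mapsto(b^{-1}s,bt,k)$, which fixes
$\Gamma(\pm e')$. This replaces $F_0$ by $bF_0(\cdot)b$. So we may assume
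that $\varepsilon=F_0(e)$ satisfies $\varepsilon^2=e'$.

Let $h\ge e$ and $x=F_0(h)$. Apply $F_1$ to Hua's identity
$(h+h^2)^{-1}=h^{-1}-(h+e)^{-1}$. By \eqref{E:inv},
\[
F_0(h+h^2)^{-1}=x^{-1}-(x+\varepsilon)^{-1}
=x^{-1}\varepsilon(x+\varepsilon)^{-1}.
\]
Taking inverses, we get
\begin{equation}\label{E:square}
F_0(h^2)=F_0(h)\varepsilon F_0(h).
\end{equation}
The set $\{h:h\ge e\}$ is closed under addition and generates $R_{sa}$. By
polarization, \eqref{E:square} holds on all of $R_{sa}$.

The symmetry $\varepsilon$ is central in $e'Ne'$. Otherwise there is a
partial isometry $w\neq0$ in $e'Ne'$ with $\varepsilon w^*w=w^*w$ and
$\varepsilon w=-w$. Then $y=w^*w+w\neq0$ satisfies $y^*\varepsilon y=0$. By
\eqref{E:square} the nonzero self-adjoint element $F_0^{-1}(yy^*)$ has square
zero, which is impossible.

So $J=\varepsilon F_0$ is a unital additive bijection of $R_{sa}$ onto
$R'_{sa}$ which preserves squares. It preserves the order in both
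directions. Therefore it maps $(eMe)_{sa}$ onto $(e'Ne')_{sa}$ and is
real-linear there. Apply (K) to its complexification, and compose the
antimultiplicative part with the adjoint. This gives a real $*$-isomorphism
$\sigma:eMe\to e'Ne'$ which agrees with $J$ on self-adjoint elements. Extend
it to $\sigma:R\to R'$. For $h\ge e$ and $x=h^{-1}$ we have
$\sigma(x)=J(xhx)=\sigma(x)J(h)\sigma(x)$, whence $J(h)=\sigma(h)$. Thus
$F_0=\varepsilon\sigma$ on $R_{sa}$. By \eqref{E:supp},
$\theta(p)=r(F_0(p))=\sigma(p)$ for all projections $p\le e$.

Finally, $\sigma(ie)=i\kappa$ for a central symmetry $\kappa$ of $e'Ne'$.
With $\delta=\varepsilon\kappa$ we obtain
\begin{equation}\label{E:F0}
iF_0(h)=\delta\sigma(ih),\qquad F_0(\im x)=\delta\im\sigma(x)
\qquad(h\in R_{sa},\ x\in R).
\end{equation}

\step{8}{The maps $G$ and $C$.}
We need the following observation.
\begin{itemize}
\item[(A)] Let $\Psi:K\to LS(N)e'$ satisfy $\Psi(0)=0$ and
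$r(\Psi(k+k_1)-\Psi(k))\le\sigma(r(k_1))$ for all $k,k_1$. Then $\Psi$ is
additive, and $\Psi(kp)=\Psi(k)\sigma(p)$ for every projection $p\le e$.
\end{itemize}
Indeed, if $r(k_1)\wedge r(k_2)=0$, then
$\Psi(k+k_1+k_2)-\Psi(k+k_1)-\Psi(k+k_2)+\Psi(k)$ has right support below
$\sigma(r(k_1))\wedge\sigma(r(k_2))=0$. So $\Psi(k+k_1)-\Psi(k)$ is
independent of $k$ when $r(k_1)$ is small, and Step 5 gives additivity. The
last assertion follows on multiplying $\Psi(k)=\Psi(kp)+\Psi(k(e-p))$ by
$\sigma(p)$ on the right.

Apply \eqref{E:supp} to $n=(0,k_1)$ and $m=n(0,k_2)$. The second component
shows that (A) applies to $G$. Put
\[
B(k_1,k_2)=\delta\sigma(k_1^*k_2)-G(k_1)^*G(k_2).
\]
Then $B(k_2,k_1)=B(k_1,k_2)^*$, and
$B(k_1p,k_2q)=\sigma(p)B(k_1,k_2)\sigma(q)$ for projections $p,q\le e$. By
\eqref{E:F0}, the first component gives
\begin{equation}\label{E:C}
r\bigl(C(k_1+k_2)-C(k_1)+\im B(k_1,k_2)\bigr)\le\sigma(r(k_2)).
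\end{equation}
The element in brackets is self-adjoint. In particular,
$r(C(k))\le\sigma(r(k))$.

Let $q=e-p$ and $x=\sigma(p)B(k_1,k_2)\sigma(q)$. Use \eqref{E:C} for the
pairs $(k_1p,k_2q)$ and $(k_2q,k_1p)$, and multiply by $\sigma(p)$ on the
left and $\sigma(q)$ on the right. We find
\[
-x/2i=\sigma(p)\,C(k_1p+k_2q)\,\sigma(q)=x/2i .
\]
So $x=0$ for every $p$, that is, all values of $B$ commute with all
projections of $R'$. Since $B(k_1,k_2)\sigma(p)$ is again a value of $B$,
(Z) gives $B=0$. Now \eqref{E:C} shows that (A) applies to $C$. Hence
$C(k)\sigma(p)=C(kp)$ is self-adjoint, so all values of $C$ commute with
all projections of $R'$. By (Z) again, $C=0$. We have proved
\begin{equation}\label{E:G}
F(h,k)=(F_0(h),G(k)),\qquad G(k_1)^*G(k_2)=\delta\sigma(k_1^*k_2).
\end{equation}

\step{9}{Conclusion.}
Define $g(s,t,k)=(\sigma(s),\delta\sigma(t),G(k))$. By \eqref{E:F0} and
\eqref{E:G}, $g:X\to X'$ is an additive bijection with
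$g\zeta_n=\zeta_{F(n)}$ and
\begin{equation}\label{E:delta}
[g\xi,g\eta]=\delta\sigma([\xi,\eta]).
\end{equation}
The order automorphism $\psi=\hat g^{-1}\circ\phi$ fixes every $w_n$ and
every projection $p\le e$. Hence it fixes every $\pi_{w_n}(p)$. We show that
it is the identity.

Let $v\in PI(E)$ and $\xi_v=(s,t,k)$. Put $q_0=v^*v-r(s)$, and for $j\ge1$
let $q_j$ be the spectral projection of $|s|$ for $[1/j,\infty)$. Then $v$
is the least upper bound of the elements $vq_j$, $j\ge0$, so it suffices to
show that these are fixed. The neutral element $\xi_vq_0$ has first
coordinate $0$, hence third coordinate $0$. So $vq_0\le e$, and $vq_0$ is
fixed.

Let $j\ge1$ and $p=l(sq_j)$. There is $y\in q_jMp$ with $sy=p$ and
$ysq_j=q_j$. Then $\eta=\xi_vy=(p,t_1,k_1)$ generates $\Gamma(vq_j)$, and
$\eta=\eta p$. By neutrality, $x=t_1-\frac12k_1^*k_1$ satisfies $px+x^*p=0$.
Hence $x-x^*(e-p)=ih$ for some $h\in R_{sa}$, and $\eta=\zeta_np$ for
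$n=(h,k_1)$. By \eqref{E:pi}, $vq_j=\pi_{w_n}(e-p)$ is fixed.

Thus $\phi=\hat g$. The normalizations in Steps 4 and 7 were induced by
form-preserving bijections of $X'$. Absorbing their inverses into $g$, we
see that the map $\phi$ of Step 2 is also induced by an additive bijection
$g$ satisfying \eqref{E:delta}.

It remains to remove $\delta$. Write $\delta=e'-2z$. By \eqref{E:G},
$zG(k)^*G(k)z=-z\sigma(k^*k)z\le0$ for all $k$, so $K'z=0$. As $z$ is central
in $e'Ne'$, this gives $(1-z)Nz=0$, so $z$ is central in $N$. The map
$\rho(s,t,k)=(\delta s,t,k)$ on $X'$ multiplies the form by $\delta$. In the
original coordinates it interchanges $xz$ and $yz$, so $\hat\rho$ is the
partial adjoint belonging to $z$. Now $\rho g$ is semiunitary. By Step 1,
$\hat\rho\circ\phi$ has the form \eqref{E:main}, and by \eqref{E:inter} so
does $\phi$.
\end{proof}

\begin{remark}
Theorem~\ref{T:1} fails for every corner $E$ with a rank-one summand. After
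a partial adjoint, such a corner contains a partial isometry $u\ne0$ for
which $u^*u=ze$ is abelian with central support $z$. For $v\in PI(E)$ let
$z_1,z_2\le z$ be the largest central projections with $z_1v=z_1u$ and
$z_2v=iz_2u$. Put
\[
\psi(v)=v+(i-1)(z_1-z_2)u .
\]
This involution leaves $(1-z)v$ unchanged and commutes with multiplication
by central projections. Every element below $zv$ is obtained from $zv$ by
such a multiplication, so $\psi$ is an order automorphism. It sends $u$ to
$iu$ and fixes $\lambda u$ for all unimodular $\lambda\ne1,i$.

Suppose that $\psi=\mu_a\circ T$. Since $ze$ is abelian, $\|z_0a\|<1$ for
some nonzero central projection $z_0\le z$. Then $z_0T(\lambda u)$ and
$z_0\mu_{-a}(\lambda u)$ are norm continuous in $\lambda$. They agree for
$\lambda\ne1,i$, hence also for $\lambda=1$. As $\mu_a$ commutes with
multiplication by $z_0$, we get $iz_0u=z_0\psi(u)=z_0u$, a contradiction.
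\end{remark}

We now bring orthogonality back. The next result extends Moln\'ar's theorem,
with no continuity assumption, to all corners without rank-one summand.
Summands of type $\mathrm I_2$ are allowed, although they must be excluded
in Dye's theorem on projection lattices (see \cite{Ham}).

\begin{theorem}\label{T:2}
In Theorem~\ref{T:1} the pair $(a,T)$ is uniquely determined by $\phi$. The
order isomorphism $\phi$ sends orthogonal pairs to orthogonal pairs if and
only if $a=0$, that is, if and only if it extends to a triple isomorphism of
$E$ onto $E'$.
\end{theorem}

\begin{proof}
Triple isomorphisms preserve orthogonality in both directions. So suppose
that $\phi=\mu_a\circ T$ sends orthogonal pairs to orthogonal pairs; then
$\mu_a$ does too. Extend the partial isometry in the polar decomposition of
$a$ to a maximal element $u$ of $PI(E')$, and carry out Step 2 starting from
$\phi^{-1}(u)$. We may then assume that $E'=Ne'$, that $e'Ne'$ has no abelian
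summand, and that $a$ is a positive element of $e'Ne'$.

If $v,w\in PI(e'Ne')$ are orthogonal, then $\mu_a(v)$ and $\mu_a(w)$ have
orthogonal initial projections. By \eqref{E:mu},
\[
(v^*v+v^*a)(1-a^2)^{-1}(w^*w+aw)=0 .
\]
Taking projections $v=p$ and $w=e'-p$, we see that
$(1+a)(1-a)^{-1}=2(1-a)^{-1}-1$ commutes with $p$. Hence $a$ is central in
$e'Ne'$. Next take $w$ with $w^2=0$ and $v=w^*$. The equation becomes
$2(1-a^2)^{-1}aw=0$. So $ap=0$ whenever $p\precsim e'-p$, and a
decomposition of $e'$ as in \eqref{E:three} gives $a=0$.

For uniqueness, let $\mu_a\circ T=\mu_b\circ S$. By Step 1, the map
$g_{-b}g_a$ induces $\mu_c\circ T_1$ for some $c\in D(E')$ and some triple
isomorphism $T_1$. By \eqref{E:graph} it sends $R'\oplus0$ onto
$\{(x,cx):x\in R'\}$. Since $\mu_c\circ T_1\circ T=S$ preserves
orthogonality, $c=0$. Thus $g_a(R'\oplus0)=g_b(R'\oplus0)$, which means
$a=b$. Then $T$ and $S$ agree on $PI(E)$, whose real span is norm dense in
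$E$.
\end{proof}

In the original setting of \cite{Mol} no unbounded operators occur, and the
two theorems take the following form. For $3\le\dim H<\infty$ a description
with different parameters is given in \cite{JJ}.

\begin{theorem}\label{T:3}
Let $H$ be a complex Hilbert space with $\dim H\ge2$. A map
$\phi:PI(H)\to PI(H)$ is an order automorphism if and only if
\[
\phi(v)=\mu_A(UvV)\quad(v\in PI(H))\qquad\text{or}\qquad
\phi(v)=\mu_A(Uv^*V)\quad(v\in PI(H)),
\]
where $U,V$ are both unitary or both antiunitary and $A\in B(H)$ satisfies
$\|A\|<1$. Here $\mu_A(w)$ acts by
\[
(I-A^*A)^{-1/2}(x+A^*wx)\longmapsto(I-AA^*)^{-1/2}(Ax+wx)
\qquad(x\in w^*wH)
\]
and vanishes on the orthogonal complement of the vectors on the left. The
map $\phi$ preserves orthogonality if and only if $A=0$.
\end{theorem}

\begin{proof}
Since $LS(B(H))=B(H)$, the set $D(B(H))$ is the open unit ball. By
Theorems~\ref{T:1} and~\ref{T:2}, it only remains to identify $T$. In a
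factor, each partial adjoint used in the proof of Theorem~\ref{T:1} is the
identity or the adjoint. So one of the maps $T$ and $T(\cdot)^*$, call it
$S$, satisfies \eqref{E:ternary}. Then $S(I)$ is unitary and
$S(I)^*S(\cdot)$ is a real $*$-automorphism of $B(H)$. This automorphism
sends $iI$ to $\pm iI$, so it is linear or conjugate-linear. It is therefore
implemented by a unitary or an antiunitary operator.
\end{proof}

\begin{remark}
If $M$ is a factor of type $\mathrm{II}_1$, then $D(M)$ consists of all
contractions $a$ with $\ker(1-a^*a)=0$. By the uniqueness in
Theorem~\ref{T:2}, the parameters of norm one cannot be omitted from
Theorem~\ref{T:1}.

Our proof uses the associative product. It does not cover those
JBW$^*$-triples which are not corners, such as general spin factors and the
exceptional factors treated in \cite{FP}.
\end{remark}

\end{document}
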